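\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{{\bf u}}\newcommand{\bv}{{\bf v}}\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}\newcommand{\bn}{{\bf n}}\newcommand{\bY}{{\bf Y}}
\newcommand{\bU}{{\bf U}}\newcommand{\bW}{{\bf W}}\newcommand{\bH}{{\bf H}}
\newcommand{\bh}{{\bf h}}\newcommand{\bff}{{\bf f}}\newcommand{\bg}{{\bf g}}
\newcommand{\bq}{{\bf q}}\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}

\title{Energy relaxation for compressible multicomponent flows:\\ necessary and sufficient conditions for entropy stability}
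\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a numerical flux for a polytropic gas can be turned, by relaxation of the energy, into a stable flux for a gas mixture. For mixtures in thermal nonequilibrium, Marmignon, Naddei and Renac [arXiv:2103.03731] obtained one entropy inequality, assuming an adiabatic exponent $\gamma>\frac53$ and the stability of a scheme for an enlarged system. We make assumptions on the polytropic flux only. If it satisfies the inequalities for Harten's family of entropies, an explicit formula gives a robust flux for the mixture. This flux satisfies the inequalities for all generalized entropies, the maximum principle on the mass fractions and the minimum principle on the entropy. The exponent may be the larger of the exponents of the two states at each interface, and this bound is sharp. After a shift of the pressure, every $\gamma>1$ can be used and general equations of state are covered. Conversely, Harten's inequalities are necessary for a flux to extend to all mixtures. As soon as two molar masses differ, there is a robust polytropic flux that satisfies the physical entropy inequality and the minimum principle on the entropy but has no entropy stable extension. We apply the results to the Godunov, HLL and pressure relaxation fluxes.
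\end{abstract}

\section{Introduction}

This paper deals with finite volume schemes for inviscid gas mixtures, such as the vibrationally excited air behind a hypersonic shock. A scheme for these flows should keep partial densities and energies positive, respect the bounds on the mass fractions, and satisfy discrete entropy inequalities. Many fluxes have the corresponding properties for a single polytropic gas. One would like to reuse them without a new analysis for each flux and each mixture.

Several particular schemes have been analyzed. Larrouturou \cite{La} preserves the bounds on the mass fractions by upwinding them along the mass flux. Pressure relaxation and HLLC solvers are entropy stable for general pressure laws under conditions on their wave speeds \cite{Bo,BDS}. The minimum principle on the entropy \cite{Ta86} was extended to mixtures in \cite{GDMT}, and schemes of Rusanov type that preserve it are built in \cite{CDT}. For general equations of state, wave speeds computed from a simpler surrogate gas give positivity \cite{CGP} and the minimum principle \cite{CT}; see \cite{FM} for a recent account. Dellacherie \cite{De} reuses a monocomponent scheme, at the cost of one flux evaluation per species.

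The energy relaxation of Coquel and Perthame \cite{CP} needs a single evaluation (see \cite{MS} for its use with high-order schemes). The internal energy is split into that of a polytropic gas with exponent $\gamma$ and an advected remainder. For one real gas, the theory requires $\gamma$ to exceed both $\rho c^2/p$ and $1+\partial_ep/\rho$. Marmignon, Naddei and Renac \cite{MNR} extended the method to mixtures in thermal nonequilibrium. Their main result \cite[Th.~4.3]{MNR} takes a constant $\gamma>\frac53$ and a stable scheme for the relaxation system, and returns a stable scheme for the mixture. It leaves three points open. First, its hypotheses concern the enlarged system and a specially built entropy, so it does not say which \emph{polytropic} fluxes may be used. Second, the strict bound on $\gamma$ overestimates the sound speed and excludes the range $\gamma\le\frac53$ in which the wave speed bound of \cite{GP} is proved. Third, the proof is tied to one closure law. For another closure the relaxation entropy is not strictly convex, and a particular solver was analyzed instead \cite{Re}.

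We address these three points. Theorem~\ref{th:main} builds a flux for the mixture from any polytropic flux that is stable for Harten's entropies \cite{Ha}, and gives all generalized entropy inequalities at once. Its only thermodynamic condition is $\rho c^2\le\gamma(p+\pi)$ along two isentropes, where $\gamma$ and the pressure shift $\pi$ may change from one interface to the next. For the model of \cite{MNR} one can take $\pi=0$ and $\gamma=\max(\gamma(\bY_L),\gamma(\bY_R))$, or any $\gamma>1$ with an explicit $\pi$. We then show that neither hypothesis can be dropped (Theorems~\ref{th:gamma} and \ref{th:converse}). In particular, it is false that the mixture inherits entropy stability from every polytropic scheme that is robust, stable for the physical entropy, and satisfies the minimum principle (Theorem~\ref{th:counter}).

The formulation of stability by interface is that of \cite{HLL,Bo}. Entropy fluxes upwinded along the mass flux appear in \cite{Bo,BDS}, and stiffened gas surrogates in \cite{CT}. Lemma~\ref{lem:split} is an explicit two-point case of Strassen's theorem \cite{St}. To our knowledge, its use to characterize the extendable fluxes is new, as are the mixing argument of Lemma~\ref{lem:mix} and the converse results.

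Sections~\ref{sec:model} and \ref{sec:fv} describe the model and the schemes. The construction is carried out in Section~\ref{sec:relax}, and its optimality is studied in Section~\ref{sec:opt}. Section~\ref{sec:ex} treats three classical fluxes and Section~\ref{sec:concl} concludes.

\section{Model problem}\label{sec:model}

\subsection{Governing equations and thermodynamic model}

We consider in $\mathbb R^d$ the system
\begin{equation}\label{eq:euler}
\partial_t\bu+\nabla\cdot\bff(\bu)=0,\qquad
\bu=\begin{pmatrix}\rho\\ \rho\bv\\ \rho E\\ \rho\bz\end{pmatrix},\qquad
\bff(\bu)=\begin{pmatrix}\rho\bv^\top\\ \rho\bv\bv^\top+p{\bf I}\\ (\rho E+p)\bv^\top\\ \rho\bz\bv^\top\end{pmatrix},
\end{equation}
where $\bz$ collects the advected variables. Let $\tau=1/\rho$ and $e=E-\frac12|\bv|^2$. We make the following assumptions throughout.

The thermodynamic states $(\tau,e,\bz)$ form a convex, relatively open set $\cO$, which contains $(\tau,e',\bz)$ for all $e'>e$ whenever it contains $(\tau,e,\bz)$. The specific entropy $s$ is concave and $C^2$ on $\cO$, with $\partial_es>0$ and $p=\partial_\tau s/\partial_es$. The isentrope $t\mapsto(t,\cE(t),\bz)$ through any state is defined for all specific volumes $t>0$. Along it,
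\begin{equation}\label{eq:isentrope}
p=-\cE'(t),\qquad \rho c^2=t\,\cE''(t),
\end{equation}
where $c$ is the frozen sound speed. The set of states $\Omega^a=\{\bu:(\tau,e,\bz)\in\cO\}$ is convex. We require neither strict concavity of $s$ nor genuine nonlinearity.

Our main example is the \emph{nonequilibrium model} of \cite{MNR}. There $\bz$ consists of the mass fractions $Y_\alpha=\rho_\alpha/\rho>0$, which sum to one, and of the vibration energies $Y_\beta e^v_\beta>0$ of the diatomic species. With $T>0$ the translation-rotation temperature,
\begin{gather*}
e=\sum_\alpha Y_\alpha(C_\alpha T+h^0_\alpha)+\sum_\beta Y_\beta e_\beta^v,\qquad p=\sum_\alpha\rho_\alpha r_\alpha T,\\
s=\sum_\alpha Y_\alpha(C_\alpha\ln T-r_\alpha\ln\rho_\alpha+k_\alpha)+\sum_\beta Y_\beta s^v_\beta(e^v_\beta).
\end{gather*}
Here $r_\alpha$ is the universal gas constant divided by the molar mass, $C_\alpha\in\{\frac32r_\alpha,\frac52r_\alpha\}$, $h_\alpha^0$ and $k_\alpha$ are constants, and $s_\beta^v$ is the entropy of a harmonic oscillator. The function $-\rho s$ has a positive definite Hessian in $\bu$ \cite[Prop.~2.1]{MNR}, so $s$ is concave. Along an isentrope $p\,t^{\gamma(\bY)}$ is constant, and
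\begin{equation}\label{eq:gammaY}
\rho c^2=\gamma(\bY)p,\qquad \gamma(\bY)=1+\frac{\sum_\alpha Y_\alpha r_\alpha}{\sum_\alpha Y_\alpha C_\alpha}\in\Big[\frac75,\frac53\Big].
\end{equation}

\subsection{Entropy pairs}

A \emph{generalized specific entropy} is a concave function $\sigma:\cO\to\mathbb R$ that is nondecreasing in $e$ and constant along every isentrope. Then $\sigma(\tau,E-\frac12|\bv|^2,\bz)$ is concave in $(\tau,\bv,E,\bz)$, so its perspective $\rho\sigma$ is concave in $\bu$. Since $\sigma$ is a function of the advected quantities $s$ and $\bz$,
\[
(\eta,\bq)=(-\rho\sigma,-\rho\sigma\bv)
\]
is a convex entropy pair. Examples are $s$ (the physical entropy), nondecreasing concave functions of $s$, and concave functions of $\bz$, in particular $\pm z_i$ and the constants.

\section{Finite volume method}\label{sec:fv}

On a polyhedral mesh without boundary, we consider the scheme
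\begin{equation}\label{eq:fv}
\bU_\kappa^{n+1}=\bU_\kappa^n-\frac{\Delta t}{|\kappa|}\sum_{F\subset\partial\kappa}|F|\,\bh(\bU^n_\kappa,\bU^n_{\kappa_F},\bn_F),
\end{equation}
where $\kappa_F$ is the neighbor of the cell $\kappa$ across the face $F$ and $\bn_F$ is the outward unit normal. For $d=1$ this is a three-point scheme. As in \cite{MNR}, we seek the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Consistency, $\bh(\bu,\bu,\bn)=\bff(\bu)\bn$, and conservation, $\bh(\bu_L,\bu_R,\bn)=-\bh(\bu_R,\bu_L,-\bn)$.
\item Local Lipschitz continuity of $\bh$.
\item Entropy stability for $(\eta,\bq)$: for some consistent and conservative flux $Q$,
\[
\eta(\bU_\kappa^{n+1})\le\eta(\bU^n_\kappa)-\frac{\Delta t}{|\kappa|}\sum_F|F|\,Q(\bU^n_\kappa,\bU^n_{\kappa_F},\bn_F).
\]
\item Robustness: the solution stays in $\Omega^a$.
\item Maximum principle: each component of $\bz_\kappa^{n+1}$ lies between its extreme values at time $n$ over $\kappa$ and its neighbors.
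\item Minimum principle: $s(\bU_\kappa^{n+1})$ is at least the minimum of $s$ at time $n$ over the same cells.
\end{enumerate}

We recall how these reduce to conditions at one interface \cite{HLL,Bo}. Let $\bh=\bh(\bu_L,\bu_R,\bn)$ and $v_X=\bv_X\cdot\bn$ for $X=L,R$. A \emph{speed} is a number $\Lambda>0$ with $\Lambda\ge\max(-v_L,v_R)$, unchanged by the exchange $(\bu_L,\bu_R,\bn)\mapsto(\bu_R,\bu_L,-\bn)$. Set
\begin{equation}\label{eq:star}
\bu_L^\star=\bu_L-\frac{\bh-\bff(\bu_L)\bn}{\Lambda},\qquad \bu_R^\star=\bu_R+\frac{\bh-\bff(\bu_R)\bn}{\Lambda}.
\end{equation}
We say that \emph{at speed $\Lambda$} the flux is robust if both $\bu_X^\star$ are in $\Omega^a$. It satisfies the minimum principle if $s(\bu_X^\star)\ge\min(s_L,s_R)$, and likewise for the maximum principle. It is entropy stable if
\begin{equation}\label{eq:esint}
\Lambda\big(\eta(\bu_L^\star)+\eta(\bu_R^\star)-\eta(\bu_L)-\eta(\bu_R)\big)+\big(\bq(\bu_R)-\bq(\bu_L)\big)\cdot\bn\le0.
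\end{equation}
These conditions are convex in the value $\bh$ and persist when $\Lambda$ increases.

Since $\sum_F|F|\bn_F=0$, the scheme \eqref{eq:fv} reads
\begin{equation}\label{eq:convex}
\bU_\kappa^{n+1}=\Big(1-\sum_F\nu_F\Big)\bU_\kappa^n+\sum_F\nu_F\,\bu^\star_{L,F},\qquad\nu_F=\frac{\Delta t|F|\Lambda_F}{|\kappa|}.
\end{equation}
This is a convex combination under the CFL condition
\begin{equation}\label{eq:cfl}
\Delta t\sum_{F\subset\partial\kappa}|F|\Lambda_F\le|\kappa|\qquad\text{for all }\kappa,
\end{equation}
which for $d=1$ holds when $\frac{\Delta t}{\Delta x}\max\Lambda\le\frac12$, as in \cite{MNR}. The interface conditions then give (iii)--(vi). For $Q$ one may take the mean of $\bq(\bu_L)\cdot\bn+\Lambda(\eta(\bu_L)-\eta(\bu_L^\star))$ and $\bq(\bu_R)\cdot\bn+\Lambda(\eta(\bu_R^\star)-\eta(\bu_R))$.

Conversely, \eqref{eq:star} are the updates of the data $(\bu_L,\bu_L,\bu_R)$ and $(\bu_L,\bu_R,\bu_R)$ by the three-point scheme with $\Delta x/\Delta t=\Lambda$. So each of (iii)--(vi) implies its interface version. By convexity of $\eta$, \eqref{eq:esint} in turn implies Tadmor's condition \cite{Ta87}
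\begin{equation}\label{eq:tadmor}
\eta'(\bu_R)\cdot\big(\bh-\bff(\bu_R)\bn\big)-\eta'(\bu_L)\cdot\big(\bh-\bff(\bu_L)\bn\big)+\big(\bq(\bu_R)-\bq(\bu_L)\big)\cdot\bn\le0,
\end{equation}
which is therefore necessary for (iii), whatever the time step.

\section{Energy relaxation approximation}\label{sec:relax}

The main result of this section is Theorem~\ref{th:main}. It rests on three facts:
\begin{itemize}[itemsep=0pt]
\item the isentropes of the surrogate gas lie above the true ones (Lemma~\ref{lem:above});
\item mixing two materials at equal surrogate pressure does not decrease any generalized entropy (Lemma~\ref{lem:mix});
\item a flux is stable for Harten's entropies exactly when it can be read as an exchange of mass between two cells (Lemma~\ref{lem:split}).
\end{itemize}

\subsection{Energy relaxation system}

Fix $\gamma>1$ and $\pi\in\mathbb R$. The polytropic Euler system $\partial_t\bw+\nabla\cdot\bg(\bw)=0$ has unknowns $\bw=(\rho,\rho\bv,\rho E_r)$, internal energy $e_r=E_r-\frac12|\bv|^2$, pressure $P=(\gamma-1)\rho e_r$, and set of states $\Omega^p=\{\rho>0,\ e_r>0\}$. We label its isentropes by
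\begin{equation}\label{eq:S}
S=\tau P^{1/\gamma},\qquad\text{so that}\qquad e_r=\varepsilon(\tau,S):=\frac{S^\gamma\tau^{1-\gamma}}{\gamma-1}.
\end{equation}
The function $\varepsilon$ is homogeneous of degree one and increasing in $S$. The function $S$ is concave in $(\tau,e_r)$ and increasing in $e_r$, so $\rho S$ is concave in $\bw$.

The relaxation system, without its source term, adds to the polytropic system the equations
\[
\partial_t(\rho e_s)+\nabla\cdot(\rho e_s\bv)=0,\qquad\partial_t(\rho\bz)+\nabla\cdot(\rho\bz\bv^\top)=0.
\]
A state $\bW=(\bw,\rho e_s,\rho\bz)$ represents the mixture state $\cL\bW=(\rho,\rho\bv,\rho E_r+\pi+\rho e_s,\rho\bz)$. Conversely, if $\bu\in\Omega^a$ and $p+\pi>0$, the equilibrium $\cP(\bu)$ has the same $\rho$, $\bv$, $\bz$ as $\bu$, and
\begin{equation}\label{eq:equil}
P=p+\pi,\qquad e_s=e-e_r-\pi\tau.
\end{equation}
Unlike in \cite{MNR}, $e_s$ includes the formation and vibration energies and may have either sign. At equilibrium, with $v=\bv\cdot\bn$,
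\begin{equation}\label{eq:fg}
\bff(\bu)\bn=\big(g_\rho,\ \bg_{\rho\bv}-\pi\bn,\ g_{\rho E_r}+\rho v e_s,\ \rho v\bz\big),\qquad(g_\rho,\bg_{\rho\bv},g_{\rho E_r})=\bg(\bw)\bn.
\end{equation}

\subsection{Entropy}

\begin{lemma}\label{lem:above}
Let $\bu\in\Omega^a$ with $p+\pi>0$, let $S$ and $e_s$ be its equilibrium values, and let $t>0$. If $\rho c^2\le\gamma(p+\pi)$ on the isentrope through $\bu$ between the volumes $\tau$ and $t$, then
\begin{equation}\label{eq:above}
\cE(t)\le\varepsilon(t,S)+\pi t+e_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi(x)=\pi-\cE'(x)$. By \eqref{eq:isentrope} the hypothesis reads $-x\Pi'\le\gamma\Pi$. Hence $x^\gamma\Pi(x)$ is nondecreasing between $\tau$ and $t$, and it equals $S^\gamma$ at $x=\tau$. The function $\varepsilon(x,S)+\pi x+e_s-\cE(x)$ vanishes at $\tau$. Its derivative $\Pi(x)-S^\gamma x^{-\gamma}$ is nonnegative for $x>\tau$ and nonpositive for $x<\tau$.
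\end{proof}

This lemma already extends \cite[Th.~4.3]{MNR}, in its original form, to the limiting exponent and to general closures. Extend $s$ by $-\infty$ outside $\cO$ and set
\begin{equation}\label{eq:Sigma}
\Sigma(S,e_s,\bz)=\inf_{t>0}s\big(t,\varepsilon(t,S)+e_s,\bz\big),\qquad\zeta(\bW)=-\Sigma\big(S(\bw),e_s,\bz\big).
\end{equation}

\begin{proposition}\label{prop:zeta}
Let $\pi=0$, and assume that $p>0$ and $\rho c^2\le\gamma p$ in $\cO$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\Sigma$ is concave and $\rho\zeta$ is convex. Moreover $\zeta(\bW)\ge-s(\cL\bW)$, with equality when $\bW=\cP(\bu)$.
\item Let a scheme for the relaxation system have a flux ${\bf G}$ satisfying (i) and (ii). Assume that it keeps $\bw$ in $\Omega^p$ and satisfies the entropy inequality for $\rho\zeta$, the maximum principle on $\bz$, and the upper local bound on $\zeta$. Then the flux $\cL{\bf G}(\cP(\bu_L),\cP(\bu_R),\bn)$ satisfies (i)--(vi), for the physical entropy and with the same time step.
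\end{enumerate}
\end{proposition}

\begin{proof}
The substitution $t=S\vartheta$ gives
\[
\Sigma(S,e_s,\bz)=\inf_{\vartheta>0}s\big(S\vartheta,\,S\varepsilon(\vartheta,1)+e_s,\,\bz\big).
\]
For fixed $\vartheta$, the arguments of $s$ are linear in $(S,e_s,\bz)$. Thus $\Sigma$ is an infimum of concave functions. It is nondecreasing in $S$ by \eqref{eq:Sigma}, and $S$ is concave in $(\tau,\bv,E_r)$, so $\rho\zeta$ is convex. The choice $t=\tau$ gives $\Sigma\le s(\cL\bW)$. Lemma~\ref{lem:above} gives the reverse inequality at equilibrium.

For (b) we argue as in \cite{CP,MNR}. Properties (i) and (ii) follow from \eqref{eq:fg} and the smoothness of $\cP$. Starting from $\bW^n=\cP(\bU^n)$, one has $\bU^{n+1}=\cL\bW^{n+1}$. By (a), $\zeta(\bW^n)=-s(\bU^n)$ and $-s(\bU^{n+1})\le\zeta(\bW^{n+1})<\infty$. This gives (iii), (iv) and (vi). Property (v) holds because $\cL$ leaves $\bz$ unchanged.
\end{proof}

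For the nonequilibrium model and $\gamma>\frac53$, $\zeta$ is the entropy of \cite{MNR}: both equal $-s$ at the equilibrium state with the same $(S,e_s,\bz)$. We now remove the hypotheses on the enlarged system.

\subsection{Mixing and splitting of the mass flux}

From now on, $\bw_X$, $S_X$ and $e_{s,X}$ denote the equilibrium values of $\bu_X$, and $\cE_X$ denotes its isentrope.

\begin{lemma}\label{lem:mix}
Let $\theta_L,\theta_R\ge0$ have sum one, and let $\bar S=\sum_X\theta_XS_X$. Let $\tau^\star>0$ and $S^\star\ge\bar S$, and set
\[
\bz^\star=\sum_X\theta_X\bz_X,\qquad e^\star=\varepsilon(\tau^\star,S^\star)+\pi\tau^\star+\sum_X\theta_Xe_{s,X},\qquad t_X=\frac{S_X}{\bar S}\,\tau^\star.
\]
If \eqref{eq:above} holds for $\bu_X$ at $t=t_X$, for $X=L,R$, then $(\tau^\star,e^\star,\bz^\star)\in\cO$. Moreover, for every generalized specific entropy,
\[
\sigma(\tau^\star,e^\star,\bz^\star)\ge\theta_L\sigma(\bu_L)+\theta_R\sigma(\bu_R).
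\]
\end{lemma}

\begin{proof}
We have $(t_X,S_X)=(S_X/\bar S)(\tau^\star,\bar S)$. Hence $\sum\theta_Xt_X=\tau^\star$ and, by homogeneity,
\[
\sum_X\theta_X\varepsilon(t_X,S_X)=\varepsilon(\tau^\star,\bar S)\le\varepsilon(\tau^\star,S^\star).
\]
Averaging \eqref{eq:above} gives $\sum\theta_X\cE_X(t_X)\le e^\star$. So $(\tau^\star,e^\star,\bz^\star)$ is obtained by increasing the energy of the convex combination $\sum\theta_X(t_X,\cE_X(t_X),\bz_X)$, and it belongs to $\cO$. The inequality follows because $\sigma$ is nondecreasing in $e$, concave, and constant along isentropes.
\end{proof}

Let $\bH=(H_\rho,\bH_{\rho\bv},H_{\rho E_r})$ be a polytropic flux evaluated at $(\bw_L,\bw_R,\bn)$, and let $\Lambda$ be a speed. Define $\bw_X^\star$ as in \eqref{eq:star} and set $S_X^\star=S(\bw_X^\star)$. Introduce the masses
\begin{equation}\label{eq:mu}
\begin{aligned}
\mu_L&=\rho_L(\Lambda+v_L)\ge0,&\qquad\mu_L^\star&=\Lambda\rho_L^\star=\mu_L-H_\rho,\\
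\mu_R&=\rho_R(\Lambda-v_R)\ge0,&\mu_R^\star&=\Lambda\rho_R^\star=\mu_R+H_\rho.
\end{aligned}
\end{equation}

\begin{definition}
The flux $\bH$ is \emph{Harten stable} at speed $\Lambda$ if $\bw_L^\star,\bw_R^\star\in\Omega^p$ and, for every nondecreasing concave $\phi$,
\begin{equation}\label{eq:harten}
\mu_L^\star\phi(S_L^\star)+\mu_R^\star\phi(S_R^\star)\ge\mu_L\phi(S_L)+\mu_R\phi(S_R).
\end{equation}
An \emph{admissible splitting} is a pair $(m^+,m^-)\in[0,\mu_L]\times[0,\mu_R]$ with $m^+-m^-=H_\rho$ and
\begin{equation}\label{eq:split}
\mu_L^\star S_L^\star\ge(\mu_L-m^+)S_L+m^-S_R,\qquad\mu_R^\star S_R^\star\ge m^+S_L+(\mu_R-m^-)S_R.
\end{equation}
\end{definition}

Inequality \eqref{eq:harten} is \eqref{eq:esint} for the entropy $-\rho\phi(S)$. By approximation it suffices to check it for $\phi'>0>\phi''$, which is the family of \cite{Ha}. The physical entropy corresponds to $\phi=\ln$.

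\begin{lemma}\label{lem:split}
A flux that is robust at speed $\Lambda$ is Harten stable if and only if it has an admissible splitting. One such splitting is given by $m^+-m^-=H_\rho$ and
\begin{equation}\label{eq:explicit}
\begin{cases}
m^+=\max\Big(H_\rho,\ \mu_R^\star\dfrac{\max(S_R-S_R^\star,0)}{S_R-S_L}\Big)&\text{if }S_L<S_R,\\[2mm]
m^-=\max\Big(-H_\rho,\ \mu_L^\star\dfrac{\max(S_L-S_L^\star,0)}{S_L-S_R}\Big)&\text{if }S_L>S_R,\\[2mm]
m^+=\max(H_\rho,0)&\text{if }S_L=S_R.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
In each inequality of \eqref{eq:split}, the coefficients on the right are nonnegative and sum to $\mu_X^\star$. Applying Jensen's inequality to both and adding gives \eqref{eq:harten}.

Conversely, assume \eqref{eq:harten} and, by symmetry, $\delta=S_R-S_L\ge0$. We have $\mu_X^\star>0$ and $\mu_L^\star+\mu_R^\star=\mu_L+\mu_R$. Hence the choice $\phi=\min(\cdot,S_L)$ gives $S_L^\star,S_R^\star\ge S_L$. If $\delta=0$, this is \eqref{eq:split}, and the bounds on $m^\pm$ follow from $-\mu_R<H_\rho<\mu_L$.

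If $\delta>0$, set $x_X=\mu_X^\star\max(S_R-S_X^\star,0)/\delta$, which lies in $[0,\mu_X^\star]$. The choice $\phi=\min(\cdot,S_R)$ gives $x_L+x_R\le\mu_L$. Since also $\mu_L-H_\rho=\mu_L^\star\ge x_L$, the number $m^+=\max(H_\rho,x_R)$ satisfies
\[
0\le x_R\le m^+\le\mu_L-x_L\le\mu_L.
\]
Furthermore $H_\rho\le m^+\le\mu_R^\star$, which means $0\le m^-\le\mu_R$. Finally,
\begin{align*}
\mu_L^\star S_L^\star&\ge\mu_L^\star S_R-x_L\delta\ge\mu_L^\star S_R-(\mu_L-m^+)\delta,\\
\mu_R^\star S_R^\star&\ge\mu_R^\star S_R-x_R\delta\ge\mu_R^\star S_R-m^+\delta,
\end{align*}
and these are the two inequalities \eqref{eq:split}.
\end{proof}

\subsection{General framework for the design of schemes}

At each interface we choose $\gamma>1$, a shift $\pi$ with $p_L+\pi>0$ and $p_R+\pi>0$, a consistent and conservative polytropic flux $\bH$ with exponent $\gamma$, and a speed $\Lambda$. These choices may depend on $(\bu_L,\bu_R,\bn)$, but must not change when the two sides are exchanged. A splitting is required to swap $m^+$ and $m^-$ under this exchange, as \eqref{eq:explicit} does. Set
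\[
\underline\tau_X=\min\Big(\tau_X,\ \frac{\Lambda S_X}{\mu_LS_L+\mu_RS_R}\Big).
\]
Our subcharacteristic condition is
\begin{equation}\label{eq:sc}
\rho c^2\le\gamma(p+\pi)\quad\text{on the isentrope through $\bu_X$, at all volumes $t\ge\underline\tau_X$,}\quad X=L,R.
\end{equation}

\begin{theorem}\label{th:main}
Assume that at each interface $\bH$ is Harten stable at speed $\Lambda$ and \eqref{eq:sc} holds. Let $(m^+,m^-)$ be an admissible splitting, for instance \eqref{eq:explicit}, and define
\begin{equation}\label{eq:flux}
\bh(\bu_L,\bu_R,\bn)=\begin{pmatrix}H_\rho\\ \bH_{\rho\bv}-\pi\bn\\ H_{\rho E_r}+m^+e_{s,L}-m^-e_{s,R}\\ m^+\bz_L-m^-\bz_R\end{pmatrix}.
\end{equation}
Under the CFL condition \eqref{eq:cfl}, the scheme \eqref{eq:fv} satisfies (i), (iv), (v) and (vi). It satisfies (iii) for every generalized specific entropy $\sigma$, with
\[
Q=-m^+\sigma(\bu_L)+m^-\sigma(\bu_R).
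\]

Assume further that $\gamma$ and $\pi$ are locally Lipschitz, that $\bH$ is locally Lipschitz in its states and in $\gamma$, and that $\Lambda$ is locally bounded. Then, on compact sets,
\begin{equation}\label{eq:lipcons}
|\bh(\bu_L,\bu_R,\bn)-\bff(\bu_L)\bn|\le C|\bu_R-\bu_L|,
\end{equation}
and (ii) holds whenever the splitting is locally Lipschitz.
\end{theorem}

\begin{proof}
Consistency follows from \eqref{eq:fg} and $m^+-m^-=H_\rho$. Conservation follows from the symmetry of the choices. The same holds for $Q$.

We next identify $\bu_L^\star$. Set $\theta_L=(\mu_L-m^+)/\mu_L^\star$ and $\theta_R=m^-/\mu_L^\star$. These weights are nonnegative and sum to one. Insert \eqref{eq:fg} and \eqref{eq:flux} in \eqref{eq:star}. The density and momentum of $\bu_L^\star$ are those of $\bw_L^\star$, so its volume is $\tau^\star=\Lambda/\mu_L^\star$. The other components give
\[
\bz^\star=\sum_X\theta_X\bz_X,\qquad e^\star=\varepsilon(\tau^\star,S_L^\star)+\pi\tau^\star+\sum_X\theta_Xe_{s,X}.
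\]
By \eqref{eq:split}, $S_L^\star\ge\bar S=\sum\theta_XS_X$. Since $m^+\ge0$ and $m^-\le\mu_R$, we also have $\mu_L^\star\bar S\le\mu_LS_L+\mu_RS_R$. Therefore
\[
t_X=\frac{S_X}{\bar S}\tau^\star=\frac{\Lambda S_X}{\mu_L^\star\bar S}\ge\underline\tau_X.
\]
By \eqref{eq:sc} and Lemma~\ref{lem:above}, Lemma~\ref{lem:mix} applies. Thus $\bu_L^\star\in\Omega^a$ and
\begin{equation}\label{eq:half}
\Lambda\,(\rho\sigma)(\bu_L^\star)\ge(\mu_L-m^+)\sigma(\bu_L)+m^-\sigma(\bu_R).
\end{equation}

Now \eqref{eq:convex} gives (iv). By concavity of $\rho\sigma$, \eqref{eq:convex} and \eqref{eq:half} also give
\begin{multline}\label{eq:master}
(\rho\sigma)(\bU_\kappa^{n+1})\ge\Big(1-\sum_F\nu_F\Big)\rho^n_\kappa\,\sigma(\bU^n_\kappa)\\
+\frac{\Delta t}{|\kappa|}\sum_F|F|\Big((\mu_{L,F}-m_F^+)\sigma(\bU_\kappa^n)+m_F^-\sigma(\bU^n_{\kappa_F})\Big).
\end{multline}
Because $\sum_F|F|\mu_{L,F}=\rho_\kappa^n\sum_F|F|\Lambda_F$, this is (iii) with the stated $Q$. The coefficients of $\sigma$ on the right of \eqref{eq:master} are nonnegative, and taking $\sigma=\pm1$ shows that they sum to $\rho_\kappa^{n+1}$. So every $\sigma$ obeys the local minimum principle. The choices $\sigma=\pm z_i$ and $\sigma=s$ give (v) and (vi).

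Finally, substitute $m^+=H_\rho+m^-$ in \eqref{eq:flux}. Then $\bh$ is the sum of a consistent, locally Lipschitz flux and of $m^-(0,0,e_{s,L}-e_{s,R},\bz_L-\bz_R)$. Since $0\le m^-\le\mu_R$, the last two claims follow.
\end{proof}

Condition \eqref{eq:sc} is easy to meet.

\begin{corollary}\label{cor:choices}
For the nonequilibrium model, \eqref{eq:sc} holds in each of the following cases:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\pi=0$ and $\gamma\ge\max\big(\gamma(\bY_L),\gamma(\bY_R)\big)$;
\item $\gamma>1$ is arbitrary, $\pi=14\max(p_L,p_R)$ and $\Lambda\ge\max(|v_L|,|v_R|)$.
\end{enumerate}
For a general equation of state, let $\gamma>1$ be such that $\rho c^2-\gamma p$ is bounded above on the parts $t\ge\tau_X/6$ of the two isentropes. Then \eqref{eq:sc} holds for all large enough $\pi$, provided $\Lambda\ge\max(|v_L|,|v_R|)$.
\end{corollary}

\begin{proof}
Case (a) is \eqref{eq:gammaY}. If $\Lambda\ge|v_X|$, then $\mu_XS_X\le2\Lambda P_X^{1/\gamma}$. For large $\pi$, and in particular in case (b), the ratio $P_L/P_R$ lies in $[\frac12,2]$. Then
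\[
\underline\tau_X\ge\frac{\tau_XP_X^{1/\gamma}}{2\big(P_L^{1/\gamma}+P_R^{1/\gamma}\big)}\ge\frac{\tau_X}6,
\]
which proves the last claim. In case (b), $p\le6^{5/3}p_X<20p_X$ for $t\ge\tau_X/6$. Hence $\rho c^2-\gamma p\le\frac23\cdot20p_X<\gamma\pi$.
\end{proof}

\begin{remark}
With equality in (a), the surrogate gas has the exact sound speed whenever $\gamma(\bY_L)=\gamma(\bY_R)$. For a diatomic mixture this means $\gamma=\frac75$ in place of $\gamma>\frac53$. The constant in (b) is not optimized.
\end{remark}

\section{Optimality of the hypotheses}\label{sec:opt}

\subsection{The subcharacteristic condition}

No lower bound on $\gamma$ can be necessary for every flux, since enough numerical viscosity compensates for a small exponent. The bound is necessary for upwind fluxes. We call a flux and its splitting \emph{upwind} if $\bH=\bg(\bw_L)\bn$ and $m^-=0$ whenever $\bw_L$ and $\bw_R$ are close enough to a state with $\bv\cdot\bn>\sqrt{\gamma P\tau}$. The Godunov and pressure relaxation fluxes are upwind, and so is the HLL flux with two-rarefaction speeds.

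\begin{theorem}\label{th:gamma}
Consider the nonequilibrium model, an upwind flux, and parameters $\gamma$, $\pi$ that depend at most on $(\bY_L,\bY_R)$. Suppose that at some state, with the parameters evaluated at $\bY_L=\bY_R=\bY$, one has $0<\gamma(p+\pi)<\rho c^2$. Then the flux \eqref{eq:flux} is not stable for the physical entropy, whatever the time step.
\end{theorem}

\begin{proof}
Give this state $\bu$ a normal velocity $v$ with $\sqrt{\gamma(p+\pi)\tau}<v<c$. Let ${\bf A}$ be the Jacobian of $\bff\bn$ at $\bu$, and let ${\bf r}=(1,\bv-c\bn,E+p\tau-cv,\bz)$ be its eigenvector for the eigenvalue $v-c$. Take $\bu_R=\bu$ and $\bu_L=\bu+\epsilon{\bf r}$, so that $\bz_L=\bz_R$. For small $\epsilon$, the upwind property and \eqref{eq:fg} give $\bh=\bff(\bu_L)\bn$. Since $\bq'\cdot\bn=\eta'{\bf A}$ at every state, the left side of \eqref{eq:tadmor} equals
\[
-\frac{\epsilon^2}2\,{\bf r}^\top\eta''(\bu){\bf A}{\bf r}+o(\epsilon^2)=\frac{\epsilon^2}{2}(c-v)\,{\bf r}^\top\eta''(\bu){\bf r}+o(\epsilon^2).
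\]
This is positive for small $\epsilon\ne0$.
\end{proof}

Thus, for $\pi=0$ and a Harten stable upwind flux, a constant exponent gives an entropy stable scheme if and only if $\gamma\ge\sup_\bY\gamma(\bY)$. The local exponent of Corollary~\ref{cor:choices}(a) cannot be lowered at any pair with $\bY_L=\bY_R$.

\subsection{The condition on the polytropic flux}

Consider binary mixtures of polytropic gases with a common exponent $\gamma$. Let $\bz=Y\in(0,1)$ be the first mass fraction and $r=r_1Y+r_2(1-Y)$. For $r_1,r_2>0$ and $k\in\mathbb R$, the entropy is
\begin{equation}\label{eq:binary}
s=r_1Y\ln\frac\tau Y+r_2(1-Y)\ln\frac{\tau}{1-Y}+\frac r{\gamma-1}\ln\frac{(\gamma-1)e}{r}+kY.
\end{equation}
It is concave, and $p=(\gamma-1)\rho e$. For $\gamma=\frac53$ this is the nonequilibrium model with two monatomic species. With $\pi=0$ we have $e_s=0$. An \emph{extension} of $\bH$ is any flux for the mixture whose mass, momentum and energy components are those of $\bH$. Its species flux is arbitrary.

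\begin{theorem}\label{th:converse}
Let $\bH$ be a polytropic flux with exponent $\gamma$, robust at speed $\Lambda$. The following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\bH$ is Harten stable at speed $\Lambda$.
\item For every mixture \eqref{eq:binary}, $\bH$ has an extension that satisfies, at speed $\Lambda$, the maximum principle on $Y$ and the minimum principle on $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (a) implies (b) follows from \eqref{eq:half} and its counterpart for $\bu_R^\star$. Assume (b), and fix $\bw_L$, $\bw_R$ and $\bn$. In terms of $S$,
\[
s=\frac{\gamma r}{\gamma-1}\ln S-\frac{r\ln r}{\gamma-1}-r_1Y\ln Y-r_2(1-Y)\ln(1-Y)+kY.
\]
If $S_L=S_R$, take $Y_L=Y_R$. The two principles give $S_X^\star\ge S_L$, hence \eqref{eq:harten}.

If $S_L\ne S_R$, choose $\beta>0$ so small that $Y_X=\beta S_X<1$ for $X=L,R$. Take $r_1=1$ and $k=\frac\gamma{\gamma-1}\ln\beta$. For each $r_2$, define $m^\pm$ from the extension by $m^+-m^-=H_\rho$ and $m^+Y_L-m^-Y_R=h_{\rho Y}$. Then
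\begin{equation}\label{eq:Ystar}
\mu_L^\star Y_L^\star=(\mu_L-m^+)Y_L+m^-Y_R,\qquad\mu_R^\star Y_R^\star=m^+Y_L+(\mu_R-m^-)Y_R.
\end{equation}
The maximum principle therefore gives $(m^+,m^-)\in[0,\mu_L]\times[0,\mu_R]$. Let $r_2\to0$ along a sequence for which $m^\pm$ converge. The values $S_X^\star$ do not depend on $r_2$, and
\[
s\longrightarrow\frac\gamma{\gamma-1}\,Y\ln\frac{\beta S}Y
\]
locally uniformly. The limit vanishes at both initial states, so the minimum principle yields $\beta S_X^\star\ge Y_X^\star$ in the limit. By \eqref{eq:Ystar} this is \eqref{eq:split}, and Lemma~\ref{lem:split} gives (a).
\end{proof}

The next result concerns one fixed mixture and an arbitrary exponent, including $\gamma>\frac53$. It uses only the mass flux, so no treatment of the species or of the energy avoids the obstruction.

\begin{theorem}\label{th:counter}
Consider the nonequilibrium model with at least two different molar masses, and fix $\gamma>1$ and $\pi\ge0$. There is a consistent, conservative, locally Lipschitz polytropic flux $\bH$ with the following properties.
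\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item At some locally bounded speed, $\bH$ is robust, is stable for the physical entropy $-\rho\ln S$, and satisfies the minimum principle on $S$.
\item No flux for the mixture whose total mass flux is $H_\rho(\bw_L,\bw_R,\bn)$ is stable for $-\rho s$, whatever the time step.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{A constraint on the mixture flux.} Take two states $\bu_A$ and $\bu_B$ at rest, with the same $T$, the same $e_\beta^v$, and $\rho_{\alpha,B}=\rho_{\alpha,A}\exp(1/r_\alpha)$. Use $(\rho_\alpha,\rho\bv,\rho E,\rho_\beta e_\beta^v)$ as conserved variables. The derivative of $-\rho s$ with respect to $\rho_\alpha$ is $r_\alpha\ln\rho_\alpha$ plus a function of $\bv$, $T$ and the $e_\beta^v$. The other derivatives depend on $\bv$, $T$ and the $e^v_\beta$ only. So $\eta'(\bu_B)-\eta'(\bu_A)$ equals $1$ in each species component and $0$ elsewhere. At rest, $\eta'\cdot\bff\bn=0$ and $\bq=0$. Hence \eqref{eq:tadmor} reads
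\begin{equation}\label{eq:masssign}
\sum_\alpha h_{\rho_\alpha}(\bu_A,\bu_B,\bn)\le0.
\end{equation}

\emph{A polytropic flux value that violates it.} The ratios $\rho_B/\rho_A$ and $p_B/p_A$ are averages of the numbers $\exp(1/r_\alpha)>1$, with weights $\rho_{\alpha,A}$ and $r_\alpha\rho_{\alpha,A}$ respectively. These numbers decrease with $r_\alpha$, and the $r_\alpha$ are not all equal. Chebyshev's sum inequality gives $1<p_B/p_A<\rho_B/\rho_A$. As $\pi\ge0$, we also have $1<P_B/P_A<\rho_B/\rho_A$, and therefore
\[
e_{r,B}<e_{r,A},\qquad S_B<S_A.
\]
Consider the flux value $\bH^0=(1,0,K)$ at $(\bw_A,\bw_B,\bn)$. At rest, the gradient of $-\rho\ln S$ is $(1-\ln S,\,0,\,-1/(\gamma e_r))$. As $\Lambda\to\infty$, the left side of \eqref{eq:esint} for this entropy thus tends to
\[
\ln\frac{S_A}{S_B}-\frac K\gamma\Big(\frac1{e_{r,B}}-\frac1{e_{r,A}}\Big).
\]
In the same limit, $S_A^\star\to S_A>S_B$ and $\Lambda\rho_B\ln(S_B^\star/S_B)\to K/(\gamma e_{r,B})-1$. Choose $K$ large, then $\Lambda_0$ large. The three conditions in (a) then hold strictly for $\bH^0$ at speed $\Lambda_0$, for every $\bn$. By continuity they hold in a neighborhood of $(\bw_A,\bw_B)$.

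\emph{A global flux.} Let $\chi(\bw_L,\bw_R)\in[0,1]$ be smooth, supported in this neighborhood, and equal to $1$ at $(\bw_A,\bw_B)$. Take its support disjoint from that of $\tilde\chi(\bw_L,\bw_R)=\chi(\bw_R,\bw_L)$, so that both vanish on the diagonal. Let $\bH^{\rm Rus}$ be the Rusanov flux with a locally Lipschitz bound on the wave speeds. It is Harten stable (Section~\ref{sec:hll}). Set
\[
\bH=(1-\chi-\tilde\chi)\bH^{\rm Rus}+(\chi-\tilde\chi)\bH^0.
\]
This flux is consistent, conservative and locally Lipschitz. The conditions in (a) are convex in the flux and persist at larger speeds. So they hold at the larger of $\Lambda_0$ and the Rusanov speed. Finally, $H_\rho(\bw_A,\bw_B,\bn)=1$, which is incompatible with \eqref{eq:masssign}.
\end{proof}

This does not contradict \cite[Th.~4.3]{MNR}. It shows that the hypotheses of that theorem do not follow from the analogous properties of the polytropic scheme.

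\begin{remark}
The assumption on the molar masses is needed. Let all $r_\alpha$ equal $r$, let $\pi=0$ and $\gamma\ge\sup_\bY\gamma(\bY)$. Then $s-r\ln\tau$ does not depend on $\tau$. Replacing $t$ by $S^{\gamma/(\gamma-1)}t$ in \eqref{eq:Sigma} gives
\[
\Sigma(S,e_s,\bz)=\frac{\gamma r}{\gamma-1}\ln S+\Sigma(1,e_s,\bz).
\]
Let $\bH$ be robust and stable for $-\rho\ln S$ only, and take $m^\pm=\max(\pm H_\rho,0)$ in \eqref{eq:flux}. Apply \eqref{eq:harten} with $\phi=\ln$ to the first term and Jensen's inequality to the second. By Proposition~\ref{prop:zeta}(a), $\sum\mu_X^\star s(\bu_X^\star)\ge\sum\mu_Xs(\bu_X)$. So the scheme is robust and stable for the physical entropy.
\end{remark}

\section{Examples of three-point schemes}\label{sec:ex}

For fluxes that come from a Riemann solver, the splitting can be read off the solver.

\begin{lemma}\label{lem:marker}
Let $\cW(\xi)$ take values in $\Omega^p\cup\{0\}$, with nonzero averages $\bw_L^\star$ over $(-\Lambda,0)$ and $\bw_R^\star$ over $(0,\Lambda)$. Suppose that a function $y(\xi)\in[0,1]$ satisfies $\int_{-\Lambda}^\Lambda\rho y\,d\xi=\mu_L$, and that $S\ge yS_L+(1-y)S_R$ outside the vacuum. Then the flux is Harten stable, with admissible splitting
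\[
m^+=\int_0^\Lambda\rho y\,d\xi,\qquad m^-=\int_{-\Lambda}^0\rho(1-y)\,d\xi.
\]
\end{lemma}

\begin{proof}
The averages lie in the convex cone $\Omega^p$. By \eqref{eq:mu}, $\int_{-\Lambda}^\Lambda\rho(1-y)\,d\xi=\mu_R$ and $\mu_L^\star=\mu_L-m^++m^-$. This gives the bounds on $m^\pm$ and $m^+-m^-=H_\rho$. By concavity of $\rho S$,
\[
\mu_L^\star S_L^\star\ge\int_{-\Lambda}^0\rho S\,d\xi\ge(\mu_L-m^+)S_L+m^-S_R.
\]
The right side is treated in the same way, and Lemma~\ref{lem:split} concludes.
\end{proof}

In the three examples below, $\Lambda$ bounds the wave speeds of the solver. The splitting is as regular as the polytropic flux and its wave speeds.

\subsection{The Godunov method}

Let $\cW$ be the exact polytropic Riemann solution \cite{Go}. Take $y=1$ to the left of the contact (or vacuum) and $y=0$ to its right. No mass crosses the contact, so $\int\rho y=\mu_L$. Moreover, $S$ is constant through rarefactions and increases through shocks. Lemma~\ref{lem:marker} applies, and one of $m^\pm$ vanishes. Hence
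\begin{equation}\label{eq:larr}
m^\pm=\max(\pm H_\rho,0),
\end{equation}
which is the upwinding of \cite{La}. The value of $e_s$ in \eqref{eq:flux} is that of the upwind datum. It is not recomputed from the state $\cW(0)$.

\subsection{The HLL numerical flux}\label{sec:hll}

Let $[\lambda_L,\lambda_R]$ contain $0$ and the exact polytropic fan. The HLL solver \cite{HLL} replaces the exact solution by its average on this interval. Average $\rho y$ in the same way. By concavity of $\rho S$, the hypotheses of Lemma~\ref{lem:marker} are preserved, and we obtain
\begin{equation}\label{eq:hll}
m^+=\frac{\lambda_R\,\rho_L(v_L-\lambda_L)}{\lambda_R-\lambda_L},\qquad m^-=\frac{-\lambda_L\,\rho_R(\lambda_R-v_R)}{\lambda_R-\lambda_L}.
\end{equation}
Then \eqref{eq:flux} is the HLL flux of the mixture with the polytropic speeds. The Rusanov flux is the case $\lambda_L=-\lambda_R$.

For $1<\gamma\le\frac53$, the two-rarefaction pressure bounds the exact intermediate pressure from above, and so gives speeds that enclose the fan \cite{GP}. The exponent $\max(\gamma(\bY_L),\gamma(\bY_R))$ lies in this range. The resulting closed-form flux is therefore entropy stable for all data, including the weak shocks left aside in \cite[Sec.~5.2]{MNR}.

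\subsection{Pressure relaxation-based numerical flux}

The solver of \cite[Sec.~2.4]{Bo} has two intermediate states separated by a contact. On the side $X$, with Lagrangian speed $a_X$, the intermediate state has volume $\tau_X+\delta_X$ and internal energy
\[
e_{r,X}-P_X\delta_X+\tfrac12a_X^2\delta_X^2.
\]
The speeds of \cite[Prop.~2.21]{Bo} ensure that $\tau_X+\delta_X>0$ and that $a_X^2\ge\partial_t^2\varepsilon(t,S_X)$ for $t$ between $\tau_X$ and $\tau_X+\delta_X$. By Taylor's formula, this state has $S\ge S_X$. Taking $y$ as for the Godunov method shows that the flux is Harten stable, with the splitting \eqref{eq:larr}.

\section{Concluding remarks}\label{sec:concl}

The stability of an energy relaxation scheme reduces to two independent conditions. The polytropic flux should be Harten stable, and the surrogate gas should satisfy $\rho c^2\le\gamma(p+\pi)$ along two isentropes. The first condition does not involve the mixture, and the second can be met for any exponent by shifting the pressure. Both are necessary in the sense of Section~\ref{sec:opt}.

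The results have some limits. The time step is that of the polytropic flux in interface form. If a three-point scheme is only known to be stable at a given ratio $\Delta t/\Delta x$, we guarantee its extension at half that ratio. The optimality of the local exponent is proved only at pairs of equal composition. For an arbitrary Harten stable flux we obtain \eqref{eq:lipcons} rather than (ii), and Appendix~\ref{app:lip} shows that (ii) can indeed fail for every extension. Finally, we report no numerical experiments, so the gain in accuracy from the local exponent remains to be measured.

\appendix
\section{Lipschitz continuity is not always inherited}\label{app:lip}

\begin{proposition}
Consider the mixture \eqref{eq:binary} with $r_1=r_2=1$ and $k=0$. There is a locally Lipschitz, Harten stable flux $\bH$ such that no locally Lipschitz extension of $\bH$ satisfies (vi), whatever the time step.
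\end{proposition}

\begin{proof}
Here $s=\frac\gamma{\gamma-1}\ln S+\Psi(Y)$ with $\Psi=-Y\ln Y-(1-Y)\ln(1-Y)$. Let $\lambda_0>0$ be a symmetric, locally Lipschitz bound on the wave speeds. Let $\bH$ be the Rusanov flux with speed
\[
A=\lambda_0(1+\omega),\qquad\omega=\frac{|\bv_L|+|\bv_R|}{|\bv_L|+|\bv_R|+|\bw_R-\bw_L|},
\]
where $\omega=0$ if $\bw_L=\bw_R$. The product $\omega\,(\bw_R-\bw_L)$ is locally Lipschitz, and so is $\bH$. By \eqref{eq:hll}, $\bH$ is Harten stable with the splitting $m_0^+=\frac12\rho_L(A+v_L)$, $m_0^-=\frac12\rho_R(A-v_R)$.

Fix $Y_L>\frac12$ and let $b=-\Psi'(Y_L)>0$. Take $Y_R=Y_L+\delta$ with $\delta>0$ small, $p_L=p_R=\rho_L=1$ and $\bv_L=\bv_R=\nu\bn$. Choose $\rho_R$ so that $s_R=s_L$. Then
\[
S_R-S_L=\tau_R-1=\tfrac{\gamma-1}\gamma\,b\,\delta+O(\delta^2).
\]
We use the two values $\nu=0$ and $\nu=|\rho_R-\rho_L|$. For such data the states $\bw_X^\star$ have velocity $\nu\bn$ and pressure $1$, and \eqref{eq:split} holds with equality for $m_0^\pm$, at any speed.

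Let $\bh$ be an extension satisfying (vi), and define $m^\pm$ as in \eqref{eq:Ystar}. The minimum principle and the concavity of $s$ in $(S,Y)$ give
\begin{align*}
0&\le\mu_L^\star(s_L^\star-s_L)\le m_0^-\,\partial_Ss_L\,(S_R-S_L)+m^-\Psi'(Y_L)\,\delta,\\
0&\le\mu_R^\star(s_R^\star-s_R)\le-m_0^+\,\partial_Ss_R\,(S_R-S_L)-m^+\Psi'(Y_R)\,\delta.
\end{align*}
Hence $m^-\le m_0^-+O(\delta)$ and $m^+\ge m_0^+-O(\delta)$. Since $m^+-m^-=m_0^+-m_0^-$, we get $m^-=m_0^-+O(\delta)$.

As $\delta\to0$, $\omega$ tends to $0$ for the first value of $\nu$ and to $\frac23$ for the second. So $m_0^-$ tends to $\frac12\bar\lambda$ and $\frac56\bar\lambda$ respectively, where $\bar\lambda$ is the value of $\lambda_0$ at the limiting state at rest. The function $h_{\rho Y}-H_\rho Y_L=-m^-\delta$ thus differs by $(\frac13\bar\lambda+o(1))\delta$ between the two sets of data. The distance between these data is at most $Cb\delta$ for small $\delta$, with $C$ independent of $Y_L$. The Lipschitz constant of this function is therefore at least $\bar\lambda/(3Cb)$, which is unbounded as $Y_L\to\frac12$. Since $H_\rho Y_L$ is locally Lipschitz, $h_{\rho Y}$ is not.
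\end{proof}

\end{document}
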